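\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ang}[1]{\left\langle #1 \right\rangle}

\title{Oberlin's condition and sharp $L^p$-improving estimates for submanifolds of large codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If convolution with a positive measure maps $L^p(\R^n)$ to $L^q(\R^n)$, then every convex set has mass at most a constant times its volume to the power $1/p - 1/q$. This paper shows that this necessary condition, due to D.~Oberlin, determines the supremum of $1/p-1/q$ for every compact smooth $k$-dimensional submanifold of $\R^n$ when $n \geq \binom{k+4}{3} - 4$. No curvature, homogeneity, or analyticity is assumed. The same conclusion holds in every codimension when Oberlin's exponent is below an explicit threshold, and it holds up to a factor of two in all remaining cases. The proof uses Guth's visibility lemma \cite{guth} to confine two-step paths in the incidence relation to successively smaller semialgebraic sets.
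\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and statement of results}

In 1976, Stein \cite{stein76} asked for a description of the $L^p$-improving properties of a measure in terms of its size. For a nonzero finite positive measure $\mu$ on $\R^n$, the amount of improvement is recorded by the exponent
\[ \beta(\mu) := \sup \left\{ \tfrac1p - \tfrac1q \ : \ f \mapsto \mu * f \text{ is bounded from } L^p(\R^n) \text{ to } L^q(\R^n) \right\}. \]
A notion of size which detects curvature was introduced by Oberlin \cite{oberlin00,oberlin03}, extending a one-dimensional observation of Graham, Hare, and Ritter \cite{ghr}. The measure $\mu$ satisfies Oberlin's condition with exponent $\alpha$ when there is a constant $C$ such that
\begin{equation} \mu(K) \leq C |K|^{\alpha} \quad \text{for all compact convex } K \subset \R^n. \label{oberlin} \end{equation}
Let $\alpha(\mu) \in [0,1]$ be the supremum of such exponents. Since $\mu * \chi_{K-K} \geq \mu(K)$ on $K$, one always has
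\begin{equation} \beta(\mu) \leq \alpha(\mu); \label{necessary} \end{equation}
see also \cite{gressman19,fraser}. The problem studied here is whether equality holds for surface measure on a submanifold, i.e., whether the classical Knapp examples account for the optimal gain in integrability.

Earlier results concern special classes of submanifolds. For hypersurfaces subject to a multiplicity hypothesis, Oberlin \cite{oberlin00} showed that \eqref{oberlin} with the largest possible exponent $\frac{n-1}{n+1}$ implies the corresponding restricted weak type estimate; see also Gressman \cite{gressman13} and, for curves, Dendrinos and Stovall \cite{ds}. Sharp exponents are known for curves by work of Christ \cite{christ} and Tao and Wright \cite{tw}, and for various degenerate hypersurfaces \cite{iss,schwend,greenblatt}. In intermediate dimensions, most sharp results concern model surfaces \cite{ricci,oberlin08,gressman21,gressman24}. For algebraic submanifolds, Gressman \cite{testing} has characterized boundedness along the line $n/q = (n-k)/p$ by a different condition, the uniform integrability of a family of Jacobians. None of these results relates $\beta(\mu)$ to $\alpha(\mu)$ for an arbitrary, possibly degenerate, submanifold of dimension $k \geq 2$.

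This paper proves equality in \eqref{necessary} for all smooth submanifolds whose codimension is sufficiently large. To state the results, fix integers $1 \leq k < n$ and let $Q := [0,1]^k$. For a map $\gamma : Q \rightarrow \R^n$, let $\mu_\gamma$ be the push-forward of Lebesgue measure on $Q$, so that
\[ \mu_\gamma * f (y) = \int_Q f(y - \gamma(t)) \, dt. \]
For integers $r \geq 2$ and for $0 < \alpha \leq 1$, define
\begin{equation} \begin{aligned}
W_r & := \sum_{1 \leq |\nu| < r} (r - |\nu|) = \binom{k+r}{k+1} - r, \\
\theta(\alpha) & := \min \left\{ n \alpha, \ \min_{r \geq 2} \frac{k + \alpha W_r}{kr} \right\},
\end{aligned} \label{thetadef} \end{equation}
where $\nu$ ranges over multiindices in $k$ variables. Because $W_2 = k$ and $W_r \geq kr(r-1)/2$, one has $\alpha \leq \theta(\alpha) \leq (1+\alpha)/2$. Because $W_4 = k(k^2+9k+26)/6$,
\begin{equation} \theta(\alpha) \leq \frac13 \quad \text{whenever} \quad \alpha \leq \max \left\{ \frac{2}{k^2+9k+26}, \frac{1}{3n} \right\}. \label{threshold} \end{equation}

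The first result is a pair of inequalities which are uniform over polynomial maps of bounded degree.
\begin{theorem} \label{polythm}
Let $\gamma : Q \rightarrow \R^n$ be a polynomial map of degree at most $d$, let $0 < \alpha \leq 1$, and let $\theta := \theta(\alpha)$. Let $E,F \subset \R^n$ be compact sets with $0 < |E|,|F| \leq 1$. Suppose that $A \geq 1$ and that $\mu_\gamma(K) \leq A |K|^\alpha$ for every compact convex $K$ with $|K| \geq |E|$. Then for every $\epsilon > 0$, the quantity $\Lambda := \int_F \mu_\gamma * \chi_E$ satisfies
\begin{equation} \Lambda^{1 + \theta + \epsilon} \leq C A |E|^{1+\alpha} |F|^{\theta}. \label{onestep} \end{equation}
If $\theta \leq 1/3$, then also
\begin{equation} \Lambda^{1+\epsilon} \leq C A |E|^{\alpha + \theta} |F|^{1-\theta}. \label{twostep} \end{equation}
The constant $C$ depends only on $k,n,d,\alpha$, and $\epsilon$.
\end{theorem}

The exponents on the right-hand side of \eqref{twostep} sum to $1 + \alpha$, which is the value predicted by \eqref{necessary}. Polynomial approximation then gives the most general result of the paper.
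\begin{theorem} \label{smooththm}
Let $\gamma : Q \rightarrow \R^n$ be $C^\infty$, suppose that $\mu_\gamma$ satisfies \eqref{oberlin} for some $\alpha > 0$, and let $\theta := \theta(\alpha)$.
\begin{enumerate}
\item If $\theta \leq 1/3$, then convolution with $\mu_\gamma$ maps $L^p(\R^n)$ to $L^q(\R^n)$ whenever $(1/p,1/q)$ is in the interior of the trapezoid with vertices
\[ (0,0), \quad (\alpha + \theta, \theta), \quad (1-\theta, 1 - \theta - \alpha), \quad (1,1). \]
In particular, $\beta(\mu_\gamma) \geq \alpha$.
\item In all cases, $\beta(\mu_\gamma) \geq \frac{\alpha}{1+\theta} \geq \frac{2\alpha}{3+\alpha}$.
\end{enumerate}
\end{theorem}

When the codimension is large, the hypothesis $\theta \leq 1/3$ holds automatically. This yields the principal application.
\begin{theorem} \label{mainthm}
Let $\sigma$ be surface measure on a compact $k$-dimensional $C^\infty$ submanifold of $\R^n$, with or without boundary. If $n \geq \binom{k+4}{3} - 4$, then
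\[ \beta(\sigma) = \alpha(\sigma). \]
\end{theorem}

For example, Theorem \ref{mainthm} covers all two-dimensional surfaces in $\R^n$ for $n \geq 16$ and all threefolds for $n \geq 31$. Two matters are left open. No estimate is claimed on the line $1/p - 1/q = \alpha(\mu)$ itself. Also, when $\theta(\alpha(\mu_\gamma)) > 1/3$, equality in \eqref{necessary} is not proved, and the second part of Theorem \ref{smooththm} determines $\beta(\mu_\gamma)$ only up to the factor $(3+\alpha)/2 \leq 2$.

\subsection{Outline and notation}

The starting point of the proof is the visibility lemma of Guth \cite{guth}, which Zhang \cite{zhang} applied to varieties. The idea of using this circle of results to prove $L^p$-improving inequalities is due to Gressman \cite{gressman21,testing}. Informally, the lemma attaches to each $x \in E$ an ellipsoid $K(x)$ of volume $|E|$ with respect to which algebraic surfaces have bounded area inside $E$. Section \ref{coversec} records this fact and shows how \eqref{oberlin} bounds the measure of a set of parameters on which $\gamma$ has controlled derivative relative to an ellipsoid. That is enough for \eqref{onestep}, which loses a power.

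To remove the loss, one considers paths $x_1 \rightarrow y \rightarrow x_2$ from $E$ to $F$ and back. If the second step lies in a semialgebraic set of measure $H$ determined by $x_1$, then it in fact lies in a smaller one unless \eqref{twostep} already holds. Section \ref{fibersec} prepares this argument. It uses a two-ends reduction in the manner of Wolff \cite{wolff} and Tao and Wright \cite{tw}, a nonconcentration result from \cite{gressman21}, and a selection argument adapted from Katz and Rogers \cite{kr}. Sections \ref{polysec} and \ref{smoothsec} prove Theorems \ref{polythm} and \ref{smooththm}. Section \ref{appsec} deduces Theorem \ref{mainthm} and computes $\beta$ for a family of monomial surfaces. Section \ref{appendix} is an appendix containing two elementary lemmas about semialgebraic maps.

The notation $X \lesssim Y$ or $X = O(Y)$ means that $|X| \leq CY$, where $C$ depends only on the fixed parameters (usually $k,n,d,\alpha,\epsilon$). The complexity of a semialgebraic set is the least sum of degrees of polynomials needed to describe it. A set or map is called \emph{tame} when it is semialgebraic with complexity $O(1)$; no bound on coefficients is implied. The following standard facts will be used (see \cite{bcr} for the first two).
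\begin{enumerate}
\item[(S1)] A set defined from tame sets by a first-order formula of bounded length is tame. A tame family of nonempty sets has a tame selection. For fixed $m$, a tame function is $C^m$ outside a closed tame set of measure zero.
\item[(S2)] The fibers of a tame map have $O(1)$ isolated points. By the area formula, $\int_U |\det Df| \lesssim |f(U)|$ for every tame $f : U \subset \R^k \rightarrow \R^k$.
\item[(S3)] The points of $Q$ within distance $\rho$ of the boundary of a tame set have measure $O(\rho)$ (Wongkew \cite{wongkew}). Hence a tame $Z \subset Q$ contains a cube of side $\gtrsim |Z|$, and if $|Z| \lesssim \rho$, then $Z$ meets $O(\rho^{1-k})$ cubes of a grid of side $\rho$.
\item[(S4)] For fixed $m$, the closure of a tame $Y \subset Q$ is the union of the images of $O(1)$ tame maps $\varphi : Q \rightarrow Q$ whose derivatives up to order $m$ are continuous and bounded by $1$. This is the Yomdin--Gromov lemma \cite{burguet,bn}.
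\end{enumerate}

All ellipsoids are centered at the origin. Given an ellipsoid $K \subset \R^n$ and a linear map $M : \R^k \rightarrow \R^n$, let $s_1 \geq \cdots \geq s_k$ be the singular values of $M$ when $\R^n$ carries the Euclidean norm with unit ball $K$, and define
\[ [M]_K := \prod_{i=1}^k \max \{1, s_i\} = \max_{0 \leq j \leq k} \| \wedge^j M \|. \]
For $k \times k$ matrices $N$ and $N'$, let $\ang{N,N'}$ be the largest absolute value of a $k \times k$ minor of the $k \times 2k$ matrix $(N \ N')$. If $N'$ is invertible, Cramer's rule shows that every minor of $N'^{-1} N$ has magnitude at most $\ang{N,N'}/|\det N'|$. Writing $MN = (MN')(N'^{-1}N)$ therefore gives
\begin{equation} [MN]_K \lesssim \frac{\ang{N,N'}}{|\det N'|} [MN']_K. \label{cramer} \end{equation}

\section{Visibility and coverings by convex sets}
\label{coversec}

\subsection{The visibility ellipsoids}

The following is the case of characteristic functions in Gressman's formulation of the visibility lemma.
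\begin{theorem*}[Lemma 1 of \cite{testing}]
Let $E \subset \R^n$ be a bounded Borel set. There are a Borel set $E_0 \subset E$ with $|E \setminus E_0| = 0$ and Borel vector fields $\omega_1^x,\ldots,\omega_n^x$ on $E_0$ with determinant $\pm 1$ such that for $1 \leq j < n$, every polynomial map $\pi : \R^n \rightarrow \R^{n-j}$ satisfies
\[ \int_{\Sigma_\pi \cap E_0} \frac{\| d \pi(x) \|_{\omega^x}}{\| d \pi(x) \|} \, d \mathcal H^j(x) \leq C_n (\deg \pi) |E|^{\frac jn}. \]
Here $d\pi$ is the wedge product of the differentials of the components of $\pi$, $\deg \pi$ is the product of their degrees, $\Sigma_\pi := \{ \pi = 0, \ d \pi \neq 0\}$, and $\| \cdot \|_{\omega^x}$ is computed in the Euclidean structure for which $\omega_1^x,\ldots,\omega_n^x$ are orthonormal.
\end{theorem*}

It will be used in a parametrized form.
\begin{lemma} \label{vislemma}
Let $E \subset \R^n$ be compact with $|E| > 0$. There are a Borel set $E_0 \subset E$ of full measure and a Borel, countably-valued assignment of ellipsoids $K(x)$ to points $x \in E_0$ such that $|K(x)| = |E|$ and every tame $C^1$ map $g : Q \rightarrow \R^n$ satisfies
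\begin{equation} \int_{g^{-1}(E_0)} [Dg(w)]_{K(g(w))} \, dw \lesssim 1. \label{vis} \end{equation}
\end{lemma}
\begin{proof}
Let $K(x)$ be the ball of volume $|E|$ for the norm $\| \cdot \|_{\omega^x}$. That norm induces the standard volume form, so $\|d \pi\|_{\omega^x}/\|d\pi\| = \| \tau \|_{\omega^x}$, where $\tau$ is the standard unit tangent $j$-vector of $\Sigma_\pi$. Writing $\| \cdot \|_{K}$ for the norms induced by $K$, the theorem gives
\begin{equation} \int_{\Sigma_\pi \cap E_0} \| \tau(x) \|_{K(x)} \, d \mathcal H^j(x) \lesssim \deg \pi. \label{vis2} \end{equation}
Up to an $\mathcal H^j$-null set, a tame set of dimension at most $j$ is a union of $O(1)$ graphs over coordinate $j$-planes. These can be chosen so that each dependent coordinate is a simple root of a polynomial of degree $O(1)$ in itself and the $j$ free coordinates. Each graph thus lies in some $\Sigma_\pi$ with $\deg \pi \lesssim 1$.

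Now $[Dg]_K \lesssim 1 + \sum \| \partial_{i_1} g \wedge \cdots \wedge \partial_{i_j} g \|_K$, where the sum is over nonempty sets of indices. For each term, fix the other $k-j$ variables and apply the area formula, (S2), and \eqref{vis2} to the image of the resulting slice. Integrating in the fixed variables gives \eqref{vis}. Finally, replacing each $K(x)$ by a nearby member of a countable dense family of ellipsoids of volume $|E|$ changes the integrand by at most a bounded factor.
\end{proof}

\subsection{A consequence of Oberlin's condition}

The next proposition is the only place in the proof of Theorem \ref{polythm} where the hypothesis on convex sets is used, and it is the source of the exponent $\theta(\alpha)$.
\begin{proposition} \label{knappprop}
Let $\gamma, A, \alpha,\theta$, and $E$ be as in Theorem \ref{polythm}, and let $K$ be an ellipsoid with $|K| = |E|$. Suppose that $\psi : Q \rightarrow Q$ is tame and $C^1$ and that $J \geq 2$. Let
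\[ Z := \{ w \in Q : [D(\gamma \circ \psi)(w)]_K \leq J \}. \]
Then for all $0 < \rho < 1$,
\begin{equation} |\psi(Z)| \lesssim \rho (\log J)^k \sup_Q |\det D \psi| + \rho^{-k} A J^\theta |E|^\alpha. \label{knapp} \end{equation}
\end{proposition}
\begin{proof}
It may be assumed that $1/\rho$ is an integer. Let $r \geq 2$ attain the inner minimum in \eqref{thetadef}, let $g := \gamma \circ \psi$, and measure lengths in $\R^n$ by the norm with unit ball $K$. Partition $Z$ into $O((\log J)^k)$ tame sets $Z'$, on each of which the singular values of $Dg$ satisfy $R_i \leq \max\{1,s_i\} < 2R_i$ for fixed powers of two $R_1 \geq \cdots \geq R_k \geq 1$. Then $R_1 \cdots R_k \leq J$.

By (S1), there is a tame orthonormal frame $V_1,\ldots,V_k$ of right singular vectors of $Dg$ on $Z'$. The tame functions $G_i := R_i^{-1} (Dg) V_i$ are bounded. Apply Lemma \ref{generic} from the Appendix to $\chi_{Z'}$ and to the components of $V_i$ and $G_i$, extended by zero. By (S3), all but $O(\rho^{1-k})$ of the grid cubes $q$ of side $\rho$ which meet $Z'$ have the following property: the concentric cube $3q$ lies in $Z'$, and on $3q$ the derivatives of $V_i$ and $G_i$ of each order $j \leq r+1$ are $O(\rho^{-j})$. The images under $\psi$ of the exceptional cubes account for the first term of \eqref{knapp}.

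Fix one of the remaining cubes $q$. For $w_0 \in q$ and $z \in [-\frac{1}{2k},\frac{1}{2k}]^k$, compose the flows of the frame in order:
\[ \Psi(z) := \exp(\rho z_k V_k) \circ \cdots \circ \exp(\rho z_1 V_1) (w_0). \]
The derivatives of $\rho^{-1} \Psi$ of orders $1,\ldots,r$ are bounded, and its differential at the origin is orthogonal. By the Inverse Function Theorem, $q$ is covered by the images of $O(1)$ such maps. Telescoping along the flows gives
\[ g(\Psi(z)) = g(w_0) + \rho \sum_{i=1}^k R_i \int_0^{z_i} G_i(\Psi(z_1,\ldots,z_{i-1},\tau,0,\ldots,0)) \, d \tau. \]
The $i$-th term depends only on $z_1,\ldots,z_i$. If $i(\nu)$ denotes the largest index $i$ with $\nu_i \neq 0$, it follows that
\begin{equation} |\partial^\nu (g \circ \Psi)| \lesssim R_{i(\nu)} \quad \text{for } 1 \leq |\nu| \leq r. \label{triangular} \end{equation}
In particular, the image of $g \circ \Psi$ lies in a translate of $O(J) K$, which has $\mu_\gamma$-measure $O(A J^{n \alpha} |E|^\alpha)$.

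For a second bound, divide the domain of $\Psi$ into $O(J^{1/r})$ boxes whose $i$-th side has length at most $R_i^{-1/r}$. On each box, expand $g \circ \Psi$ to order $r-1$. Because the $R_i$ are nonincreasing, \eqref{triangular} shows that the remainder is $O(1)$ and that the term with multiindex $\nu$ takes values in a segment of length $O(R_{i(\nu)}^{1 - |\nu|/r})$. The image of the box therefore lies in a convex set whose volume is at most a constant times
\[ |K| \prod_{1 \leq |\nu| < r} R_{i(\nu)}^{1-|\nu|/r} = |K| \prod_{i=1}^k R_i^{e_i}, \qquad e_i := \sum_{\substack{1 \leq |\nu| < r \\ i(\nu) = i}} \left( 1 - \frac{|\nu|}{r} \right). \]
The $e_i$ are nondecreasing and have sum $W_r/r$. Chebyshev's sum inequality gives $\prod_i R_i^{e_i} \leq J^{W_r/(kr)}$, so the image of $g \circ \Psi$ has $\mu_\gamma$-measure
\[ O \left( A J^{\frac1r + \frac{\alpha W_r}{kr}} |E|^\alpha \right). \]
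Taking the better of the two bounds gives $|\psi(q)| \leq \mu_\gamma(g(q)) \lesssim A J^\theta |E|^\alpha$. There are at most $\rho^{-k}$ cubes $q$ in total, and \eqref{knapp} follows.
\end{proof}

\section{Polynomial parametrization of fibers}
\label{fibersec}

Throughout this section, $0 < \epsilon < 1/4$ is fixed and $R$ is sufficiently large in terms of the fixed parameters.

\subsection{A two-ends reduction}

The first lemma parametrizes a large part of an arbitrary set by a polynomial map in such a way that it does not concentrate on small semialgebraic sets. It will be important that the degree $d_1$ does not depend on the complexity bound $D$.
\begin{lemma} \label{twoends}
There is an integer $d_1$, depending only on $k$ and $\epsilon$, for which the following holds for every fixed $D$. If $G \subset Q$ is a Borel set with $|G| \geq R^{-1}$, then there are a Borel set $G' \subset G$, a polynomial map $\Phi : \R^k \rightarrow \R^k$ of degree at most $d_1$, and a Borel map $u : G' \rightarrow Q$ with $\Phi(u(t)) = t$ such that
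\begin{equation} |G'| \geq R^{-3\epsilon} |G| \quad \text{and} \quad |\det D \Phi(u(t))| \geq R^{-4 \epsilon} |G| \text{ for all } t \in G'. \label{big} \end{equation}
Moreover, every semialgebraic $Z \subset Q$ of complexity at most $D$ satisfies
\begin{equation} |u^{-1}(Z)| \lesssim R^{-\epsilon^2} |G'| \quad \text{if } |Z| \leq R^{-2\epsilon}. \label{spread} \end{equation}
\end{lemma}
\begin{proof}
Let $m := \lceil 4k/\epsilon^2 \rceil$ and $d_1 := m-1$. Choose $D_*$ to bound the complexity of $Q$ and of all sets $\Phi(Z) \cap Q$ with $\deg \Phi \leq d_1$ and $Z$ of complexity at most $D$. Among subsets of $Q$ with positive measure and complexity at most $D_*$, choose $Y$ so that $|G \cap Y| / |Y|^\epsilon$ is at least half of its supremum. Comparison with $Q$ gives $|G \cap Y|^{1-\epsilon} \geq |G|/2$. Consequently,
\begin{equation} |Y| \geq |G \cap Y| \gtrsim R^{-2\epsilon} |G| \geq R^{-3/2}. \label{Ybig} \end{equation}

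Apply (S4) to $Y$ with smoothness $m$. Divide the domain of each map into cubes of side comparable to $R^{-\epsilon^2/k}$, rescale each cube to $Q$, and let $\Phi$ be the Taylor polynomial of degree $d_1$ of the rescaled map. This produces $O(R^{\epsilon^2})$ polynomial maps, each within $O(R^{-4})$ of the rescaled map in the $C^1$ norm. By (S2), $\int_Q |\det D\Phi| \lesssim |Y| + R^{-4} \lesssim |Y|$. Norms on polynomials of bounded degree are equivalent, so
\begin{equation} \sup_Q |\det D \Phi| \lesssim |Y|. \label{jacY} \end{equation}
By (S3), the sets $\Phi(Q)$ cover $Y$ except for a set of measure $O(R^{\epsilon^2-4})$. In view of \eqref{Ybig}, one of them satisfies $|G \cap Y \cap \Phi(Q)| \gtrsim R^{-\epsilon^2} |G \cap Y|$.

Fix this $\Phi$, let $Q' := \{ v \in Q : |\det D\Phi(v)| \geq R^{-4\epsilon} |G| \}$, and let $G' := G \cap Y \cap \Phi(Q')$. Take $u$ to be a tame right inverse of $\Phi|_{Q'}$, restricted to $G'$. Since $|\Phi(Q \setminus Q')| \leq R^{-4 \epsilon} |G|$, it remains true that $|G'| \gtrsim R^{-\epsilon^2} |G \cap Y|$, and \eqref{big} follows. If $Z$ is as in \eqref{spread}, then $|\Phi(Z)| \lesssim R^{-2\epsilon} |Y|$ by \eqref{jacY}. The choice of $Y$ now gives
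\[ |u^{-1}(Z)| \leq |G \cap \Phi(Z)| \lesssim R^{-2\epsilon^2} |G \cap Y| \lesssim R^{-\epsilon^2} |G'|. \qedhere \]
\end{proof}

\subsection{Nonconcentration and admissible maps}

Let $\mathcal P$ be the space of real polynomials on $\R^k$ of degree at most $k d_1$, and let $N_0$ be its dimension. The following special case of Gressman's nonconcentration result will be needed.
\begin{theorem*}[cf. Proposition 3 of \cite{gressman21}]
For any Borel probability measure $\lambda$ on $Q$ and any $\eta \in (0,1)$, there is a closed set $X_\eta \subset Q$ with $\lambda(X_\eta) \geq 1 - \eta$ such that
\begin{equation} \lambda \left( \{ v \in Q : |f(v)| \geq N_0^{-1} |f(u)| \} \right) \geq \eta N_0^{-1} \label{nonconc} \end{equation}
for all $u \in X_\eta$ and all $f \in \mathcal P$.
\end{theorem*}

Let $Y \subset Q$ be tame. Consider pairs $(\Phi,u)$, where $\Phi : \R^k \rightarrow \R^k$ is a polynomial map of degree at most $d_1$ and $u \in Q$. Such a pair will be called \emph{$Y$-admissible} when, for every $f \in \mathcal P$, the set
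\begin{equation} \{ v \in Q : \Phi(v) \in Y \text{ and } |f(v)| \geq N_0^{-1} |f(u)| \} \label{admiss} \end{equation}
contains a cube of side $R^{-3\epsilon}$. By (S1), this is a tame condition on $u$ and the coefficients of $\Phi$. The point $\Phi(u)$ need not belong to $Y$. Even so, the measure of $Y$ controls the derivative of $\Phi$ at $u$, as the next lemma shows. The proof selects a semialgebraic family and exploits the polynomial nature of its Jacobian, as in \cite{kr}.

\begin{lemma} \label{sumlemma}
Let $Y \subset Q$ be tame with $|Y| \leq H$, where $H > 0$. There are $O(1)$ tame $C^1$ maps $\varphi : Q \rightarrow Q$ and tame sets $U_\varphi \subset Q$ such that the sets $\varphi(U_\varphi)$ cover $Q$ except for a set of measure at most $R^{-2}$, and
\begin{equation} \ang{D \varphi(w), D \Phi(u)} \leq R^{(3k+4)\epsilon} H \label{sumineq} \end{equation}
whenever $w \in U_\varphi$ and $(\Phi,u)$ is a $Y$-admissible pair with $\Phi(u) = \varphi(w)$.
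\end{lemma}
\begin{proof}
Let $\varphi : Q \rightarrow Q$ be any tame $C^1$ map. Let $B_\varphi$ be the tame set of $w \in Q$ for which some $Y$-admissible pair with $\Phi(u) = \varphi(w)$ violates \eqref{sumineq}. The main task is to prove that
\begin{equation} |B_\varphi| \lesssim R^{-4 \epsilon}. \label{badsmall} \end{equation}
By (S1), violating pairs $(\Phi_w,u_w)$ can be chosen as a tame function of $w \in B_\varphi$. This function is $C^1$ on an open subset $B'$ of full measure in $B_\varphi$. For $w \in B'$ and $v \in [-1,1]^k$, define
\[ \Theta(w,v) := \Phi_w(u_w + v). \]
Since $\Theta(w,0) = \varphi(w)$, the full derivative of $\Theta$ at $(w,0)$ is the $k \times 2k$ matrix $(D \varphi(w) \ \ D \Phi_w(u_w))$. For each $w \in B'$, some $k \times k$ minor of $D\Theta(w,v)$ therefore exceeds $R^{(3k+4)\epsilon} H$ in magnitude at $v = 0$. As a function of $u_w + v$, that minor belongs to $\mathcal P$. Admissibility gives a set of $v$ of measure at least $R^{-3k\epsilon}$ on which $\Theta(w,v) \in Y$ and the minor exceeds $N_0^{-1} R^{(3k+4)\epsilon} H$ in magnitude. Summing over all $k \times k$ minors $\Delta$ of $D \Theta$, it follows that
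\[ R^{4\epsilon} H |B_\varphi| \lesssim \sum_{\Delta} \iint_{\Theta^{-1}(Y)} |\Delta(w,v)| \, dw \, dv. \]
Each $\Delta$ is the Jacobian of $\Theta$ with respect to $k$ of the $2k$ variables. Fixing the other $k$, which range over a bounded set, and applying (S2) shows that each integral is $O(|Y|)$. This proves \eqref{badsmall}.

Now let $S_0 := Q$. Suppose that $S_j \subset Q$ is tame, $|S_j| \leq R^{-j\epsilon}$, and $j \epsilon < 2$. By Lemma \ref{charts} from the Appendix, $S_j$ is covered by the images of $O(1)$ maps $\varphi$ with $|\det D \varphi| \lesssim R^{-j \epsilon + 2 \epsilon}$. For each of these, let $U_\varphi := Q \setminus B_\varphi$, and let $S_{j+1}$ be the union of the sets $\varphi(B_\varphi)$. By \eqref{badsmall}, $|S_{j+1}| \lesssim R^{-(j+2)\epsilon}$, so $|S_{j+1}| \leq R^{-(j+1)\epsilon}$ for large $R$. After $\lceil 2/\epsilon \rceil$ steps, the uncovered set has measure at most $R^{-2}$.
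\end{proof}

\section{Polynomial maps: Proof of Theorem \ref{polythm}}
\label{polysec}

It may be assumed that $\Lambda > 0$. Note that $\Lambda \leq \min\{|E|,|F|\} \leq 1$, and define
\[ R := \frac{2}{\Lambda}, \qquad a := \frac{\Lambda}{|E|}, \qquad b := \frac{\Lambda}{|F|}, \]
so that $2/R \leq a,b \leq 1$. Both inequalities are trivial when $R$ is bounded, so $R$ will be taken to be large. Fix $0 < \epsilon < 1/4$, and write $X \lessapprox Y$ when $X \lesssim R^{C \epsilon} Y$ for some $C$ depending only on $k$. Because $\epsilon$ is arbitrary, \eqref{onestep} and \eqref{twostep} will follow from
\begin{equation} a b^{\theta} \lessapprox A |E|^\alpha \qquad \text{and} \qquad a^\theta b^{1-\theta} \lessapprox A |E|^\alpha, \label{goals} \end{equation}
respectively. Let $E_0$ and $K(x)$ be given by Lemma \ref{vislemma}, and for $y \in F$ let
\[ G_y := \{ t \in Q : y - \gamma(t) \in E_0 \}. \]
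Then $\int_F |G_y| \, dy = \Lambda$.

\subsection{Paths with one step}

Applying \eqref{vis} to $g(t) := y - \gamma(t)$ and integrating in $y$ gives
\[ \int_F \int_{G_y} [D \gamma(t)]_{K(y - \gamma(t))} \, dt \, dy \lesssim |F| = \frac{\Lambda}{b}. \]
For a suitable constant $C$, the integrand is thus at most $C/b$ on a set of pairs $(y,t)$ of measure at least $\Lambda/2$. After the change of variables $x = y - \gamma(t)$, this yields a point $x \in E_0$ for which the closed tame set
\[ Y := \{ t \in Q : [D\gamma(t)]_{K(x)} \leq C/b \} \]
has measure at least $a/2$. By Lemma \ref{charts}, $Y$ is the union of the images of $O(1)$ maps $\psi$ with $|D \psi| \lesssim 1$ and $|\det D\psi| \lesssim R^\epsilon |Y|$. Each satisfies $[D(\gamma \circ \psi)]_{K(x)} \lesssim 1/b$ on all of $Q$. Proposition \ref{knappprop} with $\rho := R^{-2\epsilon}$ gives
\[ |Y| \lesssim R^{-\epsilon} (\log R)^k |Y| + R^{2k\epsilon} A b^{-\theta} |E|^\alpha. \]
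For large $R$ the first term can be absorbed on the left, which proves the first inequality of \eqref{goals}.

\subsection{Paths with two steps}

For integers $j \geq 0$, define
\[ H_j := R^{-j\epsilon}, \qquad J_j := \max \left\{ 2, R^{C_1 \epsilon} \frac{H_j^3}{a b^2} \right\}, \]
where $C_1$ depends only on $k$ and is chosen below. For each of the countably many ellipsoids $K = K(x)$, sets $Y_j(K) \subset Q$ are defined recursively, beginning with $Y_0(K) := Q$. Suppose that $Y_j(K)$ has been defined and that
\begin{equation} H_j \geq R^{-2} \qquad \text{and} \qquad |Y_j(K)| \leq H_j \text{ for every } K. \label{valid} \end{equation}
By Lemma \ref{charts}, $Y_j(K)$ is covered by the images of $O(1)$ tame $C^1$ maps $\psi$ satisfying
\begin{equation} |\det D \psi| \lesssim R^{2\epsilon} H_j. \label{psijac} \end{equation}
Using these maps, let
\begin{equation} Y_{j+1}(K) := \bigcup_{\psi} \psi \left( \{ w \in Q : [D(\gamma \circ \psi)(w)]_K \leq J_j \} \right). \label{Ydef} \end{equation}
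The recursion stops at the first index for which \eqref{valid} fails. There are at most $2/\epsilon + 1$ steps, so all these sets and maps are tame. Choose $D = O(1)$ to bound the complexity of the sets to which \eqref{spread} is applied below. There is no circularity in this choice, since those sets are built only from the objects just defined and from polynomials of degree at most $kd_1$.

Let $F' := \{ y \in F : |G_y| \geq b/2\}$, so that $\int_{F'} |G_y| \, dy \geq \Lambda/2$. For $y \in F'$, let $G'_y$, $\Phi_y$, and $u_y$ be obtained by applying Lemma \ref{twoends} to $G_y$. The choices made in that lemma range over finite-dimensional families, so by measurable selection they can be made measurably in $y$. The set $\Omega := \{ (y,t) : y \in F', \ t \in G'_y \}$ satisfies
\[ |\Omega| \geq R^{-3\epsilon} \Lambda/2 = R^{-1-3\epsilon}. \]

Choose $(y,t_1)$ uniformly at random from $\Omega$, and then choose $t_2$ uniformly from $G'_y$, independently of $t_1$. For $i=1,2$, let $x_i := y - \gamma(t_i) \in E_0$ and $u_i := u_y(t_i)$. The law of $(y,t_1,t_2)$ is symmetric in $t_1$ and $t_2$. On its support it has density
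\begin{equation} \frac{1}{|\Omega| |G'_y|} \lessapprox \frac{1}{\Lambda b}. \label{density} \end{equation}
The same bound holds for the density of $(x_2,t_1,t_2)$, because the change of variables preserves Lebesgue measure. An event will be called \emph{likely} when its probability tends to $1$ as $R \rightarrow \infty$ at a rate depending only on the fixed parameters.

\begin{proposition} \label{keyprop}
For every $j$ such that $Y_j$ is defined, it is likely that $t_2 \in Y_j(K(x_1))$.
\end{proposition}
\begin{proof}
The case $j=0$ is trivial. Assume that the proposition holds for an index $j$ satisfying \eqref{valid}, and abbreviate $H := H_j$ and $Y(x) := Y_j(K(x))$. By symmetry, it is also likely that $t_1 \in Y(x_2)$.

\emph{Step 1. It is likely that $(\Phi_y,u_2)$ is $Y(x_2)$-admissible.} Fix $\eta \in (0,1)$. Let $\lambda_y$ be the common conditional law of $u_1$ and $u_2$ given $y$, and let $X_\eta$ be the associated set from \eqref{nonconc}. By Markov's inequality, with probability at least $1 - \eta - o(1)$ one has both $u_2 \in X_\eta$ and
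\[ \mathbb P \left( t_1 \notin Y(x_2) \mid y, t_2 \right) \leq \frac{\eta}{2N_0}. \]
Given $(y,t_2)$, the set $Y(x_2)$ is fixed and $u_1$ has law $\lambda_y$. On this event, therefore, every set \eqref{admiss} formed from $\Phi_y$, $u_2$, and $Y(x_2)$ has $\lambda_y$-measure at least $\eta/(2N_0)$. For large $R$, \eqref{spread} forces each such set to have Lebesgue measure greater than $R^{-2\epsilon}$. By (S3), it contains a cube of side $R^{-3\epsilon}$. Since $\eta$ is arbitrary, the claim follows.

\emph{Step 2. It is likely that}
\begin{equation} I := [D\gamma(t_2) D \Phi_y(u_2)]_{K(x_1)} \lessapprox \frac{H^2}{ab}. \label{Ibound} \end{equation}
Apply Lemma \ref{sumlemma} to $Y(x_2)$ to obtain maps $\varphi$ and sets $U_\varphi$ depending only on $K(x_2)$. The pair $(x_2,t_2)$ has density at most $1/|\Omega|$. The probability that $t_2$ lies in none of the sets $\varphi(U_\varphi)$ is thus at most $|E| R^{-2}/|\Omega| \leq R^{-1+3\epsilon}$. Let $\mathcal E$ be the likely event that $t_1 \in Y(x_2)$, that $(\Phi_y,u_2)$ is $Y(x_2)$-admissible, and that $t_2$ lies in some $\varphi(U_\varphi)$.

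Fix $x_2$ and $t_1$, and for each $\varphi$ consider the tame map
\[ g_\varphi(w) := x_2 + \gamma(\varphi(w)) - \gamma(t_1). \]
If $t_2 = \varphi(w)$, then $x_1 = g_\varphi(w)$. If in addition $w \in U_\varphi$ and $\mathcal E$ occurs, then \eqref{cramer} and \eqref{sumineq} give
\[ I \, |\det D \varphi(w)| \lessapprox H \, [D g_\varphi(w)]_{K(g_\varphi(w))} \]
(this is trivial when the determinant vanishes). Although $\Phi_y$ varies with $t_2$ in an uncontrolled way, the right-hand side does not involve $\Phi_y$. The area formula and \eqref{vis} now yield
\[ \int \chi_{\mathcal E} \, I \, dt_2 \lessapprox H \sum_{\varphi} \int_{g_\varphi^{-1}(E_0)} [D g_\varphi(w)]_{K(g_\varphi(w))} \, dw \lesssim H, \]
where the first integral is restricted to the support of the law of $(x_2,t_1,t_2)$. Integrate this over $t_1 \in Y(x_2)$ and $x_2 \in E_0$. By \eqref{valid} and \eqref{density},
\[ \mathbb E (\chi_{\mathcal E} I) \lessapprox \frac{H^2 |E|}{\Lambda b} = \frac{H^2}{ab}. \]
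Markov's inequality gives \eqref{Ibound} at the cost of one more factor of $R^\epsilon$.

\emph{Step 3. It is likely that $t_2 \in Y_{j+1}(K(x_1))$.} Condition on $y$ and $t_1$. This fixes $x_1$ and the maps $\psi$ used in \eqref{Ydef} for $K = K(x_1)$. For each $\psi$, choose a tame right inverse $\zeta_\psi : \psi(Q) \rightarrow Q$. Apply Lemma \ref{generic} with $\rho := R^{-3\epsilon}$ to the characteristic function of $\Phi_y^{-1}(\psi(Q))$ and to the components of $\zeta_\psi \circ \Phi_y$, extended by zero. The exceptional sets have total measure $O(R^{-3\epsilon})$. Since $t_2$ is still uniformly distributed on $G'_y$, \eqref{spread} shows that it is likely that $u_2$ avoids them.

It is also likely that $t_2 \in Y(x_1)$, in which case $t_2 \in \psi(Q)$ for some $\psi$. When both events occur, $\Phi_y = \psi \circ (\zeta_\psi \circ \Phi_y)$ near $u_2$. With $w := \zeta_\psi(t_2)$, the chain rule gives $D \Phi_y(u_2) = D \psi(w) N$ for a matrix $N$ whose entries are $O(R^{3\epsilon})$. By \eqref{psijac},
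\[ \ang{D \psi(w), D \Phi_y(u_2)} \lessapprox |\det D \psi(w)| \lessapprox H. \]
On the other hand, $|\det D \Phi_y(u_2)| \gtrapprox b$ by \eqref{big}. A second application of \eqref{cramer}, together with \eqref{Ibound}, shows that it is likely that
\begin{equation} 1 \leq [D (\gamma \circ \psi)(w)]_{K(x_1)} \lessapprox \frac{H}{b} \, I \lessapprox \frac{H^3}{ab^2}. \label{Jbound} \end{equation}
If $C_1$ is sufficiently large in terms of $k$, then $[D (\gamma \circ \psi)(w)]_{K(x_1)} \leq J_j$ for large $R$. Hence $t_2 = \psi(w) \in Y_{j+1}(K(x_1))$.
\end{proof}

\begin{proof}[Proof of \eqref{twostep}]
Given $y$ and $t_1$, the point $t_2$ is uniformly distributed on a set of measure at least $R^{-3\epsilon} b/2$. Thus Proposition \ref{keyprop} implies that whenever $|Y_j(K)| \leq H_j$ for every $K$,
\begin{equation} H_j \geq R^{-3\epsilon} b/4 \geq R^{-2}. \label{Hlower} \end{equation}
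The recursion must therefore stop because the second condition in \eqref{valid} fails. In other words, there are an index $j$ satisfying \eqref{valid} and an ellipsoid $K$ with $|Y_{j+1}(K)| > R^{-\epsilon} H_j$. Apply Proposition \ref{knappprop} with $\rho := R^{-4\epsilon}$ to each set in the union \eqref{Ydef}. By \eqref{psijac} and the bound $\log J_j \lesssim \log R$,
\[ R^{-\epsilon} H_j \lesssim R^{-2\epsilon} (\log R)^k H_j + R^{4k\epsilon} A J_j^\theta |E|^\alpha. \]
The first term on the right can be absorbed. By \eqref{Jbound}, $J_j \lessapprox H_j^3/(ab^2)$, and so
\[ H_j^{1-3\theta} (ab^2)^\theta \lessapprox A |E|^\alpha. \]
Because $\theta \leq 1/3$, the lower bound \eqref{Hlower} can be substituted for $H_j$. The result is $a^\theta b^{1-\theta} \lessapprox A|E|^\alpha$, which is the second inequality of \eqref{goals}.
\end{proof}

\section{Smooth maps: Proof of Theorem \ref{smooththm}}
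\label{smoothsec}

In this section, implicit constants may also depend on $\gamma$. Write $\mu := \mu_\gamma$. The first observation is that
\begin{equation} |\widehat{\mu}(\xi)| \lesssim (1+|\xi|)^{-c} \quad \text{for some } 0 < c \leq 1. \label{decay} \end{equation}
Indeed, suppose that all derivatives of positive order of $\xi \cdot \gamma$ vanished at some $t_0 \in Q$, where $|\xi| = 1$. For every $m$, the $\delta$-neighborhood of $t_0$ in $Q$ would then be mapped into a convex set of volume $O_m(\delta^m)$, contradicting \eqref{oberlin}. Compactness, a partition of unity, and the multidimensional van der Corput estimate \cite[Chapter VIII, Proposition 5]{stein93} now give \eqref{decay}. That estimate depends on the amplitude only through its supremum and the $L^1$ norm of its gradient, so the sharp cutoff to $Q$ is harmless.

Let $E$ and $F$ be compact with $0 < |E|,|F| \leq 1$, and let $\delta := (|E||F|)^{1/c}$. Fix a smooth probability density $h$ supported in the unit ball, and let $h_\delta := \delta^{-n} h(\cdot/\delta)$. By \eqref{decay}, the Fourier transform of $\mu - \mu * h_\delta$ is $O(\delta^c)$. Plancherel's theorem gives
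\begin{equation} \int_F \mu * \chi_E \leq \int_F \mu * h_\delta * \chi_E + O(|E||F|). \label{lowfreq} \end{equation}

Fix $\epsilon > 0$ and divide $Q$ into $L$ congruent cubes of side comparable to $\delta^\epsilon$, so that $L \lesssim \delta^{-k\epsilon}$. On each cube, $\gamma$ is within $O(\delta)$ of a Taylor polynomial of degree $\lceil 1/\epsilon \rceil$. Rescaling the cubes to $Q$ gives polynomial maps $\gamma_1,\ldots,\gamma_L$ with values in a fixed ball $B$. Suppose that $K$ is compact and convex with $|K| \geq |E|$, and let $K'$ be the $O(\delta)$-neighborhood of $K \cap B$. Then $K'$ is convex and $|K'| \leq |K| + O(\delta) \lesssim |K|$, so
\[ \mu_{\gamma_i}(K) \leq L \mu(K') \lesssim L |K|^\alpha. \]
Thus Theorem \ref{polythm} applies to each $\gamma_i$ and each translate of $E$, with $A \lesssim L$.

If $\tilde h$ is the normalized characteristic function of a ball whose radius is a large constant multiple of $\delta$, then $\mu * h_\delta \lesssim L^{-1} \sum_i \mu_{\gamma_i} * \tilde h$ pointwise. Consequently, the main term in \eqref{lowfreq} is at most a constant times
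\[ \sup_{i} \sup_{z \in \R^n} \int_F \mu_{\gamma_i} * \chi_{E+z}. \]
Since $L \lesssim (|E||F|)^{-k\epsilon/c}$ and $\epsilon$ is arbitrary, Theorem \ref{polythm} shows that
\begin{equation} \int_F \mu * \chi_E \lesssim |E|^{\kappa_1 - \epsilon} |F|^{\kappa_2 - \epsilon} \label{rwt} \end{equation}
for all $\epsilon > 0$. Here one may always take $(\kappa_1,\kappa_2) = (\frac{1+\alpha}{1+\theta},\frac{\theta}{1+\theta})$, and when $\theta \leq 1/3$ one may take $(\kappa_1,\kappa_2) = (\alpha+\theta,1-\theta)$. In both cases $0 < \kappa_1,\kappa_2 \leq 1$, so the error term in \eqref{lowfreq} is acceptable, and $\kappa_1 + \kappa_2 > 1$.

If $|E|$ or $|F|$ exceeds $1$ and $\epsilon$ is small, then \eqref{rwt} follows from the trivial bound $\min\{|E|,|F|\}$. By inner regularity, \eqref{rwt} holds for all sets of finite measure. Convolution with $\mu$ is therefore of restricted weak type at $(1/p,1/q) = (\kappa_1 - \epsilon, 1 - \kappa_2 + \epsilon)$. Replacing $(E,F)$ by $(-F,-E)$ gives the dual estimate. Marcinkiewicz interpolation between these estimates and the trivial ones for $p=q$ proves both parts of Theorem \ref{smooththm}. \qed

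\section{Applications of Theorem \ref{smooththm}}
\label{appsec}

\subsection{Large codimension: Proof of Theorem \ref{mainthm}}

Cover the submanifold by the images of finitely many smooth embeddings $\gamma_i : Q \rightarrow \R^n$, so that $\sigma$ is comparable to $\sum_i \mu_{\gamma_i}$. By Taylor's theorem, $\gamma_1$ maps a cube of side $\delta$ into a translate of the sum of a ball of radius $O(\delta^4)$ and segments of length $O(\delta^{|\nu|})$, one for each multiindex with $1 \leq |\nu| \leq 3$. This convex set has volume $O(\delta^{4n - W_4})$ and has $\sigma$-measure $\gtrsim \delta^k$. The hypothesis of the theorem is that $n \geq W_4$, so
\[ \alpha(\sigma) \leq \frac{k}{4n - W_4} \leq \frac{k}{3W_4} = \frac{2}{k^2+9k+26}. \]
If $\alpha(\sigma) = 0$, the conclusion follows from \eqref{necessary}. Otherwise, let $0 < \alpha < \alpha(\sigma)$. Each $\mu_{\gamma_i}$ satisfies \eqref{oberlin}, and $\theta(\alpha) \leq 1/3$ by \eqref{threshold}. Theorem \ref{smooththm} gives the same trapezoid of estimates for every $\mu_{\gamma_i}$, and hence for $\sigma$. Thus $\beta(\sigma) \geq \alpha$. Letting $\alpha$ increase to $\alpha(\sigma)$ and using \eqref{necessary} completes the proof. \qed

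\subsection{Monomial surfaces}

Theorem \ref{smooththm} reduces the computation of $\beta$ to a question about volumes of convex hulls, which can often be answered directly. Call a finite set $\mathcal B \subset \Z_{\geq 0}^k$ a down-set if $\nu' \in \mathcal B$ whenever $\nu \in \mathcal B$ and $0 \leq \nu' \leq \nu$ coordinatewise. Let $N_i(\mathcal B) := \sum_{\nu \in \mathcal B} \nu_i$.
\begin{theorem}
Let $\mathcal B$ be a down-set with $n+1$ elements, where $n > k$, and let $\gamma(t) := (t^\nu)_{\nu \in \mathcal B \setminus \{0\}}$. Let $N := \max_i N_i(\mathcal B)$. Then $\alpha(\mu_\gamma) = 1/N$. If $N \geq \min\{ 3n, (k^2+9k+26)/2 \}$, then $\beta(\mu_\gamma) = 1/N$ as well.
\end{theorem}
\begin{proof}
The set $\{t \in Q : t_i \leq \delta\}$ is mapped into a box of volume $\delta^{N_i(\mathcal B)}$, so $\alpha(\mu_\gamma) \leq 1/N$.

For the converse, say that a subset of $Q$ has widths $(a_1,\ldots,a_k)$ if there is a set of values of $t_1$, of measure at least $a_1$, over each of which the slice has widths $(a_2,\ldots,a_k)$. When no variables remain, the slice is simply required to be nonempty. The key claim is that such a set contains points $t^{(1)},\ldots,t^{(\# \mathcal B)}$ with
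\begin{equation} \left| \det \left( (t^{(l)})^\nu \right)_{l,\nu} \right| \gtrsim \prod_{i=1}^k a_i^{N_i(\mathcal B)}. \label{vandermonde} \end{equation}
The claim is proved for all down-sets by induction on $k$. Let $\mathcal B_j := \{ \nu' : (j,\nu') \in \mathcal B\}$. For each $j$ with $\mathcal B_j$ nonempty, choose one of the given values $\tau_j$ of $t_1$, in such a way that distinct $\tau_j$ are separated by $\gtrsim a_1$. In the slice over $\tau_j$, choose $\# \mathcal B_j$ points satisfying \eqref{vandermonde} for $\mathcal B_j$. Replace each monomial $t_1^j (t')^{\nu'}$ by $(t')^{\nu'} \prod_{l<j} (t_1 - \tau_l)$. Because $\mathcal B$ is a down-set, this does not change the determinant. The new matrix is block triangular, and its $j$-th diagonal block is $\prod_{l<j} (\tau_j - \tau_l)$ times the matrix for $\mathcal B_j$. Since $\sum_j j \, \# \mathcal B_j = N_1(\mathcal B)$, the claim follows.

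Now let $K$ be compact and convex, and suppose that $G := Q \cap \gamma^{-1}(K)$ has positive measure. Dyadic pigeonholing in $t_k,t_{k-1},\ldots,t_2$ shows that for any $\epsilon > 0$, the set $G$ has widths $a_i \leq 1$ with $a_1 \cdots a_k \gtrsim |G|^{1+\epsilon}$. The left-hand side of \eqref{vandermonde} is $n!$ times the volume of the simplex with vertices $\gamma(t^{(l)}) \in K$. Therefore $|K| \gtrsim \mu_\gamma(K)^{N(1+\epsilon)}$, and $\alpha(\mu_\gamma) = 1/N$. The final assertion follows from \eqref{necessary}, \eqref{threshold}, and Theorem \ref{smooththm}.
\end{proof}

For instance, if $\mathcal B = \prod_{i=1}^k \{0,\ldots,m_i\}$, then $N = \frac12 (n+1) \max_i m_i$. The theorem then determines $\beta(\mu_\gamma)$ for every $k$ as soon as $\max_i m_i \geq 6$.

\section{Appendix}
\label{appendix}

This section proves the two facts about tame maps which were used in Sections \ref{coversec} through \ref{polysec}.

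\begin{lemma} \label{generic}
Let $m$ be fixed, let $f : Q \rightarrow [-1,1]$ be tame, and let $0 < \rho \leq 1$. There is a closed tame set $Z$ with $|Z| \lesssim \rho$ such that $f$ is $C^m$ on $Q \setminus Z$ and satisfies $|\partial^\nu f| \leq \rho^{-|\nu|}$ there for all $|\nu| \leq m$.
\end{lemma}
\begin{proof}
On each line parallel to a coordinate axis, $f$ is continuous and monotone on the intervals complementary to $O(1)$ points. Hence $\int_Q |\partial_i f| \lesssim 1$, and the tame set where $\partial_i f$ is undefined or exceeds $1/\rho$ in magnitude has measure $O(\rho)$. Redefine $\rho \partial_i f$ to be zero on this set. The result is again a tame function with values in $[-1,1]$, so the argument can be repeated $m$ times. Let $Z$ be the closure of the union of $\partial Q$, all the exceptional sets so obtained, and the null set from (S1). Taking the closure of a tame set does not change its measure.
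\end{proof}

\begin{lemma} \label{charts}
Let $\epsilon \in (0,1)$ be fixed, let $0 < H \leq 1$, and let $Y \subset Q$ be tame with $|Y| \leq H$. Then the closure of $Y$ is the union of the images of $O(1)$ tame $C^1$ maps $\varphi : Q \rightarrow Q$ with $|D\varphi| \lesssim 1$ and $|\det D \varphi| \lesssim H^{1-\epsilon}$.
\end{lemma}
\begin{proof}
Apply (S4) with smoothness $m+1$, where $m \geq k/\epsilon$, and let $f := \det D \varphi$. Then $f$ has bounded $C^m$ norm, and $\int_Q |f| \lesssim H$ by (S2). On any subcube of side $\ell$, the function $f$ is within $O(\ell^m)$ of a polynomial of degree less than $m$. The supremum of the magnitude of such a polynomial is comparable to its average over the subcube. It follows that $\sup_Q |f| \lesssim \ell^{-k} H + \ell^m$, and the choice $\ell := H^{\epsilon/k}$ gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bn} G. Binyamini and D. Novikov, \emph{The Yomdin--Gromov algebraic lemma revisited}, Arnold Math. J. \textbf{7} (2021).

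\bibitem{bcr} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{burguet} D. Burguet, \emph{A proof of Yomdin--Gromov's algebraic lemma}, Israel J. Math. \textbf{168} (2008).

\bibitem{christ} M. Christ, \emph{Convolution, curvature, and combinatorics: a case study}, Internat. Math. Res. Notices (1998), no. 19.

\bibitem{ds} S. Dendrinos and B. Stovall, \emph{Uniform bounds for convolution and restricted X-ray transforms along degenerate curves}, J. Funct. Anal. \textbf{268} (2015).

\bibitem{fraser} J. M. Fraser, \emph{Quantitative flatness and obstructions in Fourier analysis}, arXiv:2606.13170.

\bibitem{ghr} C. C. Graham, K. E. Hare, and D. L. Ritter, \emph{The size of $L^p$-improving measures}, J. Funct. Anal. \textbf{84} (1989).

\bibitem{greenblatt} M. Greenblatt, \emph{Hessian determinants and averaging operators over surfaces in $\R^3$}, arXiv:2112.01461.

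\bibitem{gressman13} P. T. Gressman, \emph{Uniform sublevel Radon-like inequalities}, J. Geom. Anal. \textbf{23} (2013).

\bibitem{gressman19} P. T. Gressman, \emph{On the Oberlin affine curvature condition}, Duke Math. J. \textbf{168} (2019).

\bibitem{gressman21} P. T. Gressman, \emph{$L^p$-improving estimates for Radon-like operators and the Kakeya-Brascamp-Lieb inequality}, Adv. Math. \textbf{387} (2021).

\bibitem{testing} P. T. Gressman, \emph{Testing conditions for multilinear Radon-Brascamp-Lieb inequalities}, arXiv:2201.12201.

\bibitem{gressman24} P. T. Gressman, \emph{Generalized sublevel estimates for form-valued functions and related results for Radon-like transforms}, arXiv:2407.18860.

\bibitem{guth} L. Guth, \emph{The endpoint case of the Bennett--Carbery--Tao multilinear Kakeya conjecture}, Acta Math. \textbf{205} (2010).

\bibitem{iss} A. Iosevich, E. Sawyer, and A. Seeger, \emph{On averaging operators associated with convex hypersurfaces of finite type}, J. Anal. Math. \textbf{79} (1999).

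\bibitem{kr} N. H. Katz and K. M. Rogers, \emph{On the polynomial Wolff axioms}, Geom. Funct. Anal. \textbf{28} (2018).

\bibitem{oberlin00} D. M. Oberlin, \emph{Convolution with measures on hypersurfaces}, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000).

\bibitem{oberlin03} D. M. Oberlin, \emph{Affine dimension: measuring the vestiges of curvature}, Michigan Math. J. \textbf{51} (2003).

\bibitem{oberlin08} D. M. Oberlin, \emph{Convolution estimates and model surfaces of low codimension}, J. Fourier Anal. Appl. \textbf{14} (2008).

\bibitem{ricci} F. Ricci, \emph{$L^p$-$L^q$ boundedness for convolution operators defined by singular measures in $\R^n$}, Boll. Un. Mat. Ital. A (7) \textbf{11} (1997).

\bibitem{schwend} J. Schwend, \emph{Near optimal $L^p \rightarrow L^q$ estimates for Euclidean averages over prototypical hypersurfaces in $\R^3$}, arXiv:2012.15789.

\bibitem{stein76} E. M. Stein, \emph{Harmonic analysis on $\R^n$}, in Studies in harmonic analysis, MAA Stud. Math. \textbf{13}, 1976.

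\bibitem{stein93} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{tw} T. Tao and J. Wright, \emph{$L^p$ improving bounds for averages along curves}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem{wolff} T. Wolff, \emph{An improved bound for Kakeya type maximal functions}, Rev. Mat. Iberoamericana \textbf{11} (1995).

\bibitem{wongkew} R. Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. \textbf{159} (1993).

\bibitem{zhang} R. Zhang, \emph{The endpoint perturbed Brascamp--Lieb inequalities with examples}, Anal. PDE \textbf{11} (2018).

\end{thebibliography}

\end{document}
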